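# A concavity proof of the Li–Mantoulidis connectedness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed orientable 3-manifold that admits positive scalar curvature. Li and Mantoulidis extended the connectedness theorems of Marques and Bamler–Kleiner to the spaces of metrics on $M$ with $\lambda_1(-\Delta+kR)>0$ or $\ge 0$, for $k\ge 1/4$. We prove this extension in about a page. Along a suitable conformal path, the quadratic form of $-\Delta+kR$ is a concave quadratic polynomial in the path parameter. This handles every metric that is not scalar-flat, and a straight line handles the rest. The proof works for all $k>1/8$. Applied to families, it shows that both spaces are contractible.

## 1. Introduction

Spaces of metrics carry the $C^\infty$ topology, $\Delta=\operatorname{div}\nabla$, and "psc" means positive scalar curvature. For a closed manifold $M$ and $0<k<\infty$, let
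$$\mathscr M_k^{\ge0}(M)=\{g:\lambda_1(-\Delta_g+kR_g)\ge0\},\qquad \mathscr M_\infty^{\ge0}(M)=\{g:R_g\ge0\}.$$
Define $\mathscr M_k^{>0}(M)$ for $0<k\le\infty$ in the same way, with strict inequalities.

**Theorem 1.** *Let $M$ be a closed orientable 3-manifold, not necessarily connected, that admits a psc metric. Let $k\in(\frac18,\infty]$. Then any two metrics in $\mathscr M_k^{\ge0}(M)$ are joined by a continuous path whose interior lies in $\mathscr M_k^{>0}(M)$.*

*Consequently $\mathscr M_k^{>0}(M)$, $\mathscr M_k^{\ge0}(M)$ and their quotients by $\operatorname{Diff}_+(M)$ are path-connected. In the quotients, path interiors can be taken in $\mathscr M_k^{>0}(M)/\operatorname{Diff}_+(M)$.*

For $k\in[\frac14,\infty]$ this is the main theorem of Li and Mantoulidis [LM, Theorems 1.2 and 1.3]. They apply it to the Bartnik mass of 3-dimensional apparent horizons and to fill-ins.

### Previous proofs

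The theorem extends the corresponding result for psc metrics, due to Marques [Ma] for the moduli space and to Bamler–Kleiner [BK] for the space itself. Both earlier proofs quote the psc result, and so does ours. The task is to reach a psc metric from an arbitrary $g\in\mathscr M_k^{\ge0}$ through $\mathscr M_k^{>0}$.

* **Li and Mantoulidis** run Ricci flow with surgery from $g$. They need monotonicity of $\lambda_1$ under the flow, finite extinction, Agmon estimates across surgeries, a spectral connected-sum theorem for families, and an induction that undoes the surgeries. For the conformally invariant value $k=\frac18$, they give a separate conformal argument suggested by Ammann [LM, Theorem 1.4].

* **Antonelli, Frenck and Hanke** [AFH, Theorem A(1)] gave the simplest earlier proof I know for the strict spaces. They showed by conformal deformation that $\mathscr M_\infty^{>0}\hookrightarrow\mathscr M_k^{>0}$ is a homotopy equivalence in dimension $n\ge3$ whenever $k\ge\frac{n-2}{4(n-1)}$. They pass to a space of pairs $(g,u)$, where $u$ is a positive strict supersolution of $-\Delta_g+kR_g$, and deform both entries. A pointwise computation of about a page shows that $u/(1-t+tu)$ remains a strict supersolution for the deformed metric. Barta's criterion then gives positivity of $\lambda_1$.

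The theorem in [AFH] does not cover metrics with $\lambda_1=0$. To obtain the full Li–Mantoulidis theorem from the literature, one combines it with strict monotonicity of $\lambda_1$ under Ricci flow [LM, Lemma 2.1]. That lemma assumes $k\ge\frac14$ and uses the conjugate heat equation and the rigidity of compact steady solitons.

### What is new

The new ingredient is the concavity argument in Lemma 3. It consists of one substitution into the quadratic form and the sign of one coefficient. It needs no auxiliary space and no deformation of supersolutions. The path is independent of $k$, and the same inequality treats $\lambda_1>0$ and $\lambda_1=0$. Only scalar-flat metrics remain, and a linear perturbation handles them. The reduction to the psc case therefore uses no Ricci flow and no eigenvalue perturbation theory.

Besides the conformal approach of [LM, Theorem 1.4] and [AFH], two earlier ideas enter. Lemma 3 extends an observation of Mantoulidis–Schoen [MS] (see also [LM, Proposition C.4]): on a surface, the quadratic form is *affine* in the logarithm of the conformal factor. Perturbing a scalar-flat metric in the direction of $-\mathrm{Ric}$ goes back to Bourguignon (see [Be, 4.49]).

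With little more work, the same two deformations give the following.

**Theorem 2.** *Let $M$ be a closed connected manifold of dimension $n\ge3$, and let $\frac{n-2}{4(n-1)}\le k\le\infty$.*

*(a) The inclusions $\mathscr M_\infty^{>0}\hookrightarrow\mathscr M_k^{>0}$ and $\mathscr M_\infty^{\ge0}\hookrightarrow\mathscr M_k^{\ge0}$ are homotopy equivalences.*

*(b) If $M$ has no Ricci-flat metric, then $\mathscr M_\infty^{>0}\hookrightarrow\mathscr M_\infty^{\ge0}$ is also a homotopy equivalence.*

*In particular, for $M$ as in Theorem 1, both $\mathscr M_k^{>0}(M)$ and $\mathscr M_k^{\ge0}(M)$ are contractible for all $k\in[\frac18,\infty]$.*

The statements about the strict spaces are due to [AFH]. Schick–Wraith [SW] proved by Ricci flow that the inclusion in (b) is a weak equivalence, and [LM, Theorem 1.4] gives weak contractibility of $\mathscr M_{1/8}^{\ge0}$. To my knowledge, the contractibility of $\mathscr M_k^{\ge0}$ for $\frac18<k<\infty$ is new, as is its path-connectedness for $\frac18<k<\frac14$. The proof of Theorem 1 does not use Theorem 2.

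### Results used

We quote two theorems. Both are also inputs to [LM], and neither is used in Lemma 3 or Proposition 4.

**(A)** [BK, Theorem 1.1] The space of psc metrics on a closed connected orientable 3-manifold is empty or contractible.

**(B)** [SY] The torus $T^3$ has no psc metric.

It follows from (B) that *a closed connected 3-manifold with a psc metric has no Ricci-flat metric*. Indeed, a Ricci-flat 3-manifold is flat, and a closed flat 3-manifold is finitely covered by $T^3$ by Bieberbach's theorem. The psc metric would lift to this cover.

We also use standard linear elliptic theory and two textbook formulas [Be, 1.159 and 1.174]. With $\gamma_n=\frac{4(n-1)}{n-2}$, they are
$$R_{v^{4/(n-2)}g}=v^{-\frac{n+2}{n-2}}\,(-\gamma_n\Delta v+R_gv)\qquad(v>0),\tag{1}$$
$$\tfrac{d}{ds}\big|_{s=0}R_{g+sh}=-\Delta\operatorname{tr}h+\operatorname{div}\operatorname{div}h-\langle\mathrm{Ric},h\rangle.\tag{2}$$

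## 2. Proof of Theorem 1

Put $\gamma=1/k$, with $\gamma=0$ when $k=\infty$, and define
$$Q^\gamma_g(f)=\int_M\big(\gamma|\nabla f|_g^2+R_gf^2\big)\,dV_g,\qquad \Lambda_\gamma(g)=\inf_{0\ne f\in C^\infty(M)}\frac{Q_g^\gamma(f)}{\int_Mf^2\,dV_g}.$$
Then $\Lambda_0(g)=\min R_g$, and $\Lambda_\gamma(g)=\gamma\,\lambda_1(-\Delta_g+kR_g)$ for $\gamma>0$. So for every $k\in(0,\infty]$,
$$\mathscr M_k^{>0}=\{\Lambda_\gamma>0\},\qquad\mathscr M_k^{\ge0}=\{\Lambda_\gamma\ge0\}.$$
Clearly $\Lambda_\gamma(g)$ is nondecreasing in $\gamma$.

Let $(M,g)$ be closed, connected and 3-dimensional. Let $\mu=\Lambda_8(g)$ be the first eigenvalue of the conformal Laplacian, and let $u$ be its positive first eigenfunction, normalized by its maximum:
$$-8\Delta u+Ru=\mu u,\qquad\max u=1.\tag{3}$$
Quantities without a subscript refer to $g$. By (1),
$$R_{u^4g}=\mu u^{-4}.\tag{4}$$

**Lemma 3.** *If $0\le\gamma\le8$ and $\Lambda_\gamma(g)\ge0$, then*
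$$\Lambda_\gamma(u^{4t}g)\ \ge\ (1-t)\,\Lambda_\gamma(g)+t\mu\qquad\text{for }0\le t\le1.$$

*Proof.* Write $u=e^w$ and $g_t=e^{4tw}g$. Then $dV_{g_t}=e^{6tw}dV$ and $|\nabla f|^2_{g_t}=e^{-4tw}|\nabla f|^2$. By (1),
$$R_{g_t}=e^{-4tw}\big(R-8t\Delta w-8t^2|\nabla w|^2\big).$$
Fix $\psi\in C^\infty(M)$ and use the test function $f_t=e^{-tw}\psi$. All exponential factors cancel:
$$q(t):=Q^\gamma_{g_t}(f_t)=\int_M\Big(\gamma\,|\nabla\psi-t\psi\nabla w|^2+\big(R-8t\Delta w-8t^2|\nabla w|^2\big)\psi^2\Big)\,dV.\tag{5}$$
This is a polynomial in $t$ of degree at most two. The coefficient of $t^2$ is
$$(\gamma-8)\int_M|\nabla w|^2\psi^2\,dV\le0,$$
so $q$ is concave.

By definition, $q(0)\ge\Lambda_\gamma(g)\int\psi^2\,dV$. Dividing (3) by $u$ gives $R-8\Delta w-8|\nabla w|^2=\mu$, so $q(1)\ge\mu\int\psi^2\,dV$. Set $m=(1-t)\Lambda_\gamma(g)+t\mu$, which is nonnegative because $\mu\ge\Lambda_\gamma(g)\ge0$. Concavity and $u\le1$ give
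$$Q^\gamma_{g_t}(f_t)\ \ge\ m\int_M\psi^2\,dV\ \ge\ m\int_Mu^{4t}\psi^2\,dV\ =\ m\int_Mf_t^2\,dV_{g_t}.$$
For fixed $t$, every smooth function has the form $f_t$. Hence $\Lambda_\gamma(g_t)\ge m$. ∎

**Proposition 4.** *Suppose that $0\le\gamma<8$, that $\Lambda_\gamma(g)\ge0$, and that $g$ is not Ricci-flat. Then there are a constant $a>0$ and a smooth path of metrics $(g_t)_{t\in[0,1]}$ such that*
$$g_0=g,\qquad R_{g_1}>0,\qquad\Lambda_\gamma(g_t)\ge at.$$

*Proof.* We have $\mu\ge\Lambda_\gamma(g)\ge0$. If $\mu>0$, take $g_t=u^{4t}g$ and $a=\mu$, and apply (4) and Lemma 3.

If $\mu=0$, then
$$0=Q_g^8(u)=Q_g^\gamma(u)+(8-\gamma)\int_M|\nabla u|^2\,dV.$$
Both terms on the right are nonnegative. So $u$ is constant, and $R\equiv0$ by (3).

Let $c>0$ be the mean value of $|\mathrm{Ric}|^2$. The equation $2\Delta\varphi=|\mathrm{Ric}|^2-c$ has a smooth solution, since its right side has mean zero. Put $h=\varphi g-\mathrm{Ric}$. By (2) and the Bianchi identity $\operatorname{div}\mathrm{Ric}=\frac12dR$,
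$$\tfrac{d}{ds}\big|_{s=0}R_{g+sh}=|\mathrm{Ric}|^2-2\Delta\varphi+\tfrac12\Delta R-\varphi R=c+\tfrac12\Delta R-\varphi R.\tag{6}$$
Since $R\equiv0$, we get $R_{g+sh}=cs+O(s^2)$ uniformly on $M$. For small $\varepsilon>0$, the metrics $g_t=g+t\varepsilon h$ therefore satisfy
$$\Lambda_\gamma(g_t)\ge\min R_{g_t}\ge\tfrac12c\varepsilon t\qquad(0\le t\le1).$$
This is the required path. ∎

*Proof of Theorem 1.* The value of $\Lambda_\gamma$ on $M$ is the minimum of its values on the components. We can therefore build the path on each component separately, and may assume that $M$ is connected.

By (B), $M$ has no Ricci-flat metric. Proposition 4 joins each of the two given metrics to a psc metric, by a path that lies in $\mathscr M_k^{>0}$ for $t>0$. By (A), the two psc metrics are joined inside $\mathscr M_\infty^{>0}\subset\mathscr M_k^{>0}$. Concatenate the three paths. Projecting to the quotient by $\operatorname{Diff}_+(M)$ gives the remaining statements. ∎

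**Remark.** When an endpoint has $\lambda_1=0$, the collar construction in [LM, §3] needs $\lambda_1$ to leave zero at a positive linear rate. The bound $\Lambda_\gamma(g_t)\ge at$ supplies this as well.

## 3. Families: proof of Theorem 2

Now let $n\ge3$ and $0\le\gamma\le\gamma_n$. Put $\mu_g=\Lambda_{\gamma_n}(g)$, and let $u_g$ be the positive first eigenfunction of $-\gamma_n\Delta_g+R_g$ with maximum $1$. Define
$$H_t(g)=u_g^{4t/(n-2)}g.$$
With $w=\log u_g$, the volume element of $H_t(g)$ is $e^{2ntw/(n-2)}dV$. For $f_t=e^{-tw}\psi$ the exponential factors again cancel, and (5) holds with $8$ replaced by $\gamma_n$. The proof of Lemma 3 therefore gives
$$\Lambda_\gamma(H_t(g))\ge(1-t)\Lambda_\gamma(g)+t\mu_g\ge\Lambda_\gamma(g)\qquad\text{whenever }\Lambda_\gamma(g)\ge0.\tag{7}$$

**Proof of (a).** We first check that $g\mapsto u_g$ is continuous. Let $g_j\to g$. The Rayleigh quotient shows that $\mu_{g_j}\to\mu_g$. Since $0<u_{g_j}\le1$, elliptic estimates bound $u_{g_j}$ in every $C^\ell$ norm. Any subsequential limit is a nonnegative first eigenfunction for $g$ with maximum $1$. It equals $u_g$ because the first eigenvalue is simple.

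Thus $H$ is a continuous homotopy with $H_0=\mathrm{id}$. By (7), applied with $\gamma=1/k$ and with $\gamma=0$, it preserves all four spaces in (a). By (1), the scalar curvature of $H_1(g)$ is $\mu_gu_g^{-4/(n-2)}$, and $\mu_g\ge\Lambda_\gamma(g)$. So $H_1$ maps $\mathscr M_k^{>0}$ into $\mathscr M_\infty^{>0}$, and $\mathscr M_k^{\ge0}$ into $\mathscr M_\infty^{\ge0}$. Hence $H_1$ is a homotopy inverse to both inclusions.

**Proof of (b).** For $g\in\mathscr M_\infty^{\ge0}$, let $c_g>0$ be the mean value of $|\mathrm{Ric}_g|^2$. Let $\varphi_g$ be the mean-zero solution of
$$(n-1)\Delta_g\varphi_g=|\mathrm{Ric}_g|^2-c_g,$$
and put $h_g=\varphi_gg-\mathrm{Ric}_g$. If $g_j\to g$, the Poincaré inequality and elliptic estimates bound $\varphi_{g_j}$ in every $C^\ell$ norm, and uniqueness gives $\varphi_{g_j}\to\varphi_g$. So $h_g$ depends continuously on $g$.

Set $F(g,s,x)=R_{g+sh_g}(x)$ whenever $g+sh_g$ is a metric. Both $F$ and $\partial_sF$ are continuous. As in (6),
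$$\partial_sF(g,0,\cdot)=c_g+\tfrac12\Delta_gR_g-\varphi_gR_g.$$
A zero of $R_g$ is a minimum of $R_g$, so this derivative is at least $c_g$ there.

Fix $g_*\in\mathscr M_\infty^{\ge0}$. At each $x\in M$, either $F(g_*,0,x)>0$ or $\partial_sF(g_*,0,x)>0$. By compactness, there are a neighbourhood $U$ of $g_*$ in $\mathscr M_\infty^{\ge0}$ and a number $\varepsilon_U>0$ with the following property: for each $x$, one of the functions $F$, $\partial_sF$ is positive on all of $U\times[0,\varepsilon_U]\times\{x\}$. Since $F(g,0,x)\ge0$, the metric $g+sh_g$ is psc for all $g\in U$ and $0<s\le\varepsilon_U$.

The space $\mathscr M_\infty^{\ge0}$ is metrizable, so it has a locally finite partition of unity $(\rho_U)$ subordinate to these neighbourhoods. Put $\varepsilon(g)=\sum_U\rho_U(g)\varepsilon_U$. Then $0<\varepsilon(g)\le\varepsilon_U$ for some $U$ containing $g$. The homotopy
$$K_t(g)=g+t\,\varepsilon(g)\,h_g$$
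starts at the identity and maps $\mathscr M_\infty^{\ge0}$ into $\mathscr M_\infty^{>0}$ for every $t\in(0,1]$. Hence $K_1$ is a homotopy inverse to the inclusion.

Finally, let $M$ be as in Theorem 1. By (a), (b), (A) and (B), the spaces $\mathscr M_k^{>0}$ and $\mathscr M_k^{\ge0}$ of each component are contractible for $k\in[\frac18,\infty]$. The spaces for $M$ are finite products of these, so they are contractible too. ∎

## References

[AFH] G. Antonelli, G. Frenck, B. Hanke, *Spaces of metrics with positive spectral scalar curvature*, arXiv:2607.28467 (2026).

[BK] R. H. Bamler, B. Kleiner, *Ricci flow and contractibility of spaces of metrics*, arXiv:1909.08710 (2019).

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[LM] C. Li, C. Mantoulidis, *Metrics with $\lambda_1(-\Delta+kR)\ge0$ and flexibility in the Riemannian Penrose inequality*, Comm. Math. Phys. 401 (2023); arXiv:2106.15709.

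[Ma] F. C. Marques, *Deforming three-manifolds with positive scalar curvature*, Ann. of Math. 176 (2012), 815–863.

[MS] C. Mantoulidis, R. Schoen, *On the Bartnik mass of apparent horizons*, Classical Quantum Gravity 32 (2015); arXiv:1412.0382.

[SW] T. Schick, D. J. Wraith, *Non-negative versus positive scalar curvature*, arXiv:1607.00657.

[SY] R. Schoen, S.-T. Yau, *Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature*, Ann. of Math. 110 (1979), 127–142.
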